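# A short proof of rapid social connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Poisson($n$) stationary lazy random walkers move on a connected $n$-vertex Eulerian digraph of average degree $d$, and join two walkers when they meet. Benjamini and Hermon proved that with high probability all walkers are connected by time $O(d^6\log^3 n)$, or $O(d\log^3 n)$ if the graph is regular. They also proved a logarithmic lower bound. We give short, self-contained proofs of stronger forms of both statements. The upper bounds become $O(d^2\log^2 n)$ and $O(d\log n+\log^2 n)$, and their proof uses only the Markov property and the Cauchy–Schwarz inequality. A small variation settles the conjecture of Benjamini and Hermon on the worst-case connectivity time.

## 1. Introduction

Let $G=(V,E)$ be a connected Eulerian digraph with $n\ge2$ vertices and $m=dn$ directed edges. An undirected graph is included by taking both orientations of each edge. Let $d_v$ be the common in- and out-degree of $v$, and put
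$$d_{\min}=\min_v d_v,\qquad r=d_{\min}/d\in[1/d,1].$$

The lazy walk stays put with probability $1/2$ and otherwise follows a uniformly chosen outgoing edge. Its transition matrix is $P$ and its stationary law is $\pi_v=d_v/m$. We write $\pi(g)=\sum_v\pi_vg(v)$ and $a\wedge b=\min(a,b)$. Logarithms are natural.

Take $N\sim\mathrm{Poisson}(n)$ independent lazy walkers, each started from $\pi$. Equivalently, start an independent $\mathrm{Poisson}(n\pi_v)$ number of walkers at each $v$. Two walkers *meet* when they occupy the same vertex at the same time. The *social connectivity time* $\mathrm{SC}(G)$ is the first time at which the graph on the walkers, joining pairs that have met, is connected. It is $0$ if $N\le1$.

### Previous results

The main theorem of Benjamini and Hermon is the following.

**Theorem A** ([1, Theorem 1]). *There are absolute constants $C,M,c>0$ with the following properties. Put $\xi=0$ if $G$ is regular and $\xi=1$ otherwise. Then*
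$$\mathbb P\big[\mathrm{SC}(G)>Cd^{1+5\xi}\log^3n\big]\le M/n .$$
*For each $\alpha\in(0,1)$ there is $c_\alpha>0$ such that*
$$\mathbb P\big[\mathrm{SC}(G)\le c_\alpha\log n\big]\le 3\exp(-cr^2n^\alpha).$$

They also showed that the cycle needs time of order $\log^2n$, and conjectured that $\log^2 n$ is the worst case for bounded degree [1, Conjecture 8.2]. To my knowledge, theirs is the only previous proof of Theorem A, and its upper bound is the best previously known for general graphs.

### What is new

**Theorem 1.**

(a) *If $n\ge120$, then*
$$\mathbb P\big[\mathrm{SC}(G)>10^6\,(d\log n+r^{-2}\log^2n)\big]\le 1/n .$$

(b) *For every $t\ge0$,*
$$\mathbb P[\mathrm{SC}(G)\le t]\le3\exp\big(-rne^{-4t}/15\big).$$

This contains Theorem A. For the upper bound, $r^{-1}\le d$ always and $r=1$ for regular graphs, while taking $M=120$ covers $n<120$. For the lower bound, take $c_\alpha=(1-\alpha)/4$ and use $r\ge r^2$.

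The upper bound in [1] is proved by running the process through successive rounds. It uses a heat-kernel estimate from [2], which rests on spectral-profile theory. It also uses large deviations for weighted Poisson sums, several notions of balanced and merging configurations, a path-counting lemma, second-moment bounds and negative association. Regular graphs need an additional argument.

Our proof needs none of these and treats all graphs at once. We **fix the time horizon and add the walkers one at a time**. One estimate for a single walk, Lemma 3, shows both that a new walker rarely starts a new class and that it has a good chance of joining any given class to another. The expected number of classes then satisfies a linear recursive inequality. For the lower bound, Hölder's inequality replaces the concentration argument of [1].

Sections 2 and 3 prove Theorem 1 from first principles. Section 4, which is not needed for Theorem A, completes the proof of the conjecture.

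**Sources of ideas.** Tracking the number of classes, and using isolated motionless walkers for the lower bound, are ideas from [1]. Merging components by adding random vertices to a dominating set appears in the work of Censor-Hillel, Ghaffari and Kuhn on vertex sampling [3]. The energy argument is in the spirit of Nash [7], and counting neighbours along a shortest path is a classical device. The form of Hölder's inequality that we use is due to Finner [4].

## 2. The upper bound

Fix $p\in(0,1/2]$ and set
$$T=\big\lceil128\,pm\,(3+12pm/d_{\min}^2)\big\rceil .$$
For $g:V\to[0,1]$, define the energy lost in one step by
$$D(g)=\pi(g^2)-\pi\big((Pg)^2\big).$$

### A sharp interface loses energy

The geometry of $G$ enters only through the following lemma.

**Lemma 2.** *Suppose that $g:V\to[0,1]$ vanishes somewhere, exceeds $1/2$ somewhere, and satisfies $\pi(g\wedge(1-g))\le p$. Then $D(g)\ge2p/T$.*

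*Proof.* By stationarity, $D(g)$ is the $\pi$-average over $u$ of the variance of $g$ under $P(u,\cdot)$. That variance is
$$\sum_{\{v,w\}}P(u,v)P(u,w)(g(v)-g(w))^2,$$
summed over unordered pairs. Keep only the pairs containing $u$ and use $P(u,u)\ge1/2$. This gives
$$D(g)\ge\frac1{4m}\sum_{(u,v)\in E}(g(u)-g(v))^2.\tag{1}$$

Let $S=\{1/4<g<1/2\}$. Then $\pi(S)\le4p$, so $|S|\le4pm/d_{\min}$.

Ignoring orientations, take a shortest path $v_0,\dots,v_\ell$ from $\{g\le1/4\}$ to $\{g\ge1/2\}$. By minimality, all neighbours of $v_2,\dots,v_{\ell-2}$ lie in $S$, and no vertex is adjacent to more than three vertices of the path. Hence $(\ell-3)d_{\min}\le3|S|$, and so
$$\ell\le3+12pm/d_{\min}^2 .$$
Along the path, $g$ increases by at least $1/4$. By (1) and Cauchy–Schwarz, $D(g)\ge1/(64m\ell)\ge2p/T$. ∎

### One walk and a moving set

For the rest of this section, time ranges over the integers in $[0,3T)$. Split it into three windows,
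$$W_1=[0,T),\qquad W_2=[T,2T),\qquad W_3=[2T,3T).$$
Let $X$ be a stationary lazy walk. We say that $X$ *hits* a set $A\subseteq V\times[0,3T)$ at time $t$ if $(X_t,t)\in A$.

The idea of the next lemma is as follows. Suppose that almost every walk either never hits $A$, or hits it both early and late. Then the position at any middle time almost determines which case holds. This gives a sharp interface lasting for $T$ steps, which costs too much energy.

**Lemma 3.** *Suppose that $A$ contains a point $(v,t)$ for every $t\in W_2$. Let $H$ be the event that $X$ hits $A$. Let $H^*$ be the event that $X$ hits $A$ during both $W_1$ and $W_3$. Then*
$$\mathbb P(H\setminus H^*)\ge p\wedge\mathbb P(H^c).$$

*Proof.* Put $\delta=\mathbb P(H\setminus H^*)$ and $q=\mathbb P(H^c)$, and suppose that $\delta<p\wedge q$.

Let $F$ be the event that $X$ hits $A$ during $W_1$. For $T-1\le t<2T$, let $M_t$ be the event that $X$ misses $A$ at all times $\ge t$, and put
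$$f_t(v)=\mathbb P(F\mid X_t=v),\qquad g_t(v)=\mathbb P(M_t\mid X_t=v).$$
Outside $H\setminus H^*$, exactly one of $F$ and $M_t$ occurs. These two events are conditionally independent given $X_t$. Therefore
$$\pi\big(g_t\wedge(1-g_t)\big)\le\pi\big(f_tg_t+(1-f_t)(1-g_t)\big)\le\delta.\tag{2}$$
Since $H^c\subseteq M_t\subseteq(H^*)^c$, we also have
$$q\le\pi(g_t)\le q+\delta.\tag{3}$$
As $0\le x-x^2\le x\wedge(1-x)$ on $[0,1]$, inequalities (2) and (3) give $|\pi(g_t^2)-q|\le\delta$.

For $t\in W_2$, the inclusion $M_{t-1}\subseteq M_t$ and the Markov property give $0\le g_{t-1}\le Pg_t$. Hence
$$\sum_{t\in W_2}D(g_t)\le\sum_{t\in W_2}\big(\pi(g_t^2)-\pi(g_{t-1}^2)\big)=\pi(g_{2T-1}^2)-\pi(g_{T-1}^2)\le2\delta.\tag{4}$$

On the other hand, for each $t\in W_2$ the function $g_t$ vanishes at any $v$ with $(v,t)\in A$. It exceeds $1/2$ somewhere, since otherwise (2) and (3) would give $q\le\pi(g_t)\le\delta$. By (2), Lemma 2 applies to $g_t$. So the left side of (4) is at least $2p$, contradicting $\delta<p$. ∎

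Call any element of $V^{3T}$ a *trajectory*. We say that $X$ meets a family of trajectories if it meets one of its members.

**Corollary 4.**

(i) *For every trajectory $\gamma$ and every window, $X$ meets $\gamma$ during that window with probability at least $p$.*

(ii) *Let $\mathcal A,\mathcal B$ be nonempty families of trajectories. Let $\varepsilon$ be the probability that, in at least one of $W_1,W_3$, the walk $X$ does not meet $\mathcal A\cup\mathcal B$. Then*
$$\beta:=\mathbb P(X\text{ meets both }\mathcal A\text{ and }\mathcal B)\ge(p-\varepsilon)/2 .$$

*Proof.* (i) By stationarity it suffices to treat $W_2$. Apply Lemma 3 to $A=\{(\gamma_t,t):t\in W_2\}$. Here $H^*$ is empty, so $\mathbb P(H)\ge p\wedge(1-\mathbb P(H))$. Since $p\le1/2$, this forces $\mathbb P(H)\ge p$.

(ii) Let $A$ be the set of space-time points visited by members of $\mathcal A$. On $H\setminus H^*$, the walk meets $\mathcal A$ but avoids it throughout one of $W_1,W_3$. In that window it either meets $\mathcal B$ or meets neither family. Thus $\mathbb P(H\setminus H^*)\le\beta+\varepsilon$.

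By (i), $\mathbb P(H^c)\ge\mathbb P(X\text{ meets }\mathcal B)-\beta\ge p-\beta$. Lemma 3 now gives $\beta+\varepsilon\ge p-\beta$. ∎

### Adding the walkers one at a time

Let $X^1,X^2,\dots$ be independent copies of $X$. Join two of $X^1,\dots,X^k$ if they meet before time $3T$. Call the components of this graph *classes*, and let $K_k$ be their number.

**Proposition 5.** *For every $k\ge1$,*
$$\mathbb P(K_k>1)\le\mathbb E[K_k-1]\le k(k-1)(1-p/4)^{k-1}.$$

*Proof.* Write $\mathbb E_k$ for expectation given $X^1,\dots,X^k$. Let $\varepsilon_k$ be the conditional probability that, in at least one of $W_1,W_3$, the walk $X^{k+1}$ meets none of these $k$ walks. Conditioning on $X^{k+1}$ instead and using Corollary 4(i), we get
$$\mathbb E\,\varepsilon_k\le2(1-p)^k .$$

If $X^{k+1}$ meets $Z$ of the existing classes, then
$$K_{k+1}-K_k=1-Z\le\mathbf 1_{\{Z=0\}}-\tfrac12Z\,\mathbf 1_{\{Z\ge2\}}.$$
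Clearly $\mathbb E_k\mathbf 1_{\{Z=0\}}\le\varepsilon_k$. The variable $Z\mathbf 1_{\{Z\ge2\}}$ counts the classes for which $X^{k+1}$ meets both the class and its complement. It follows that
$$\mathbb E_k\big[Z\mathbf 1_{\{Z\ge2\}}\big]\ge(K_k-1)(p-\varepsilon_k)/2 .$$
Indeed, this is trivial if $K_k=1$, and otherwise we apply Corollary 4(ii) to all classes but one. Since $K_k\le k$, we obtain
$$\mathbb E_k[K_{k+1}-1]\le(1-p/4)(K_k-1)+k\varepsilon_k .$$
Taking expectations gives
$$\mathbb E[K_{k+1}-1]\le(1-p/4)\,\mathbb E[K_k-1]+2k(1-p/4)^k .$$
The claim follows by induction from $K_1=1$. ∎

*Proof of Theorem 1(a).* Average Proposition 5 over the number of walkers:
$$\mathbb P[\mathrm{SC}(G)\ge3T]\le\sum_{k\ge2}e^{-n}\frac{n^k}{k!}\,k(k-1)(1-p/4)^{k-1}\le n^2e^{-np/4}.$$
Take $p=12(\log n)/n$, which is at most $1/2$ for $n\ge120$. The right side is then $1/n$. Since $pm=12d\log n$,
$$3T=3\big\lceil4608\,d\log n+221184\,r^{-2}\log^2n\big\rceil\le10^6(d\log n+r^{-2}\log^2n).\qquad∎$$

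## 3. The lower bound

We use Finner's form of Hölder's inequality [4]. Let $(h_v)$ be finitely many bounded nonnegative functions of finitely many independent random variables. If each variable affects at most $s$ of the functions, then
$$\mathbb E\prod_vh_v\le\prod_v(\mathbb E\,h_v^s)^{1/s}.\tag{5}$$
To prove this, let $\mathbb E'$ integrate out one variable. At most $s$ factors depend on it, so Hölder's inequality gives $\mathbb E'\prod_vh_v\le\prod_v(\mathbb E'h_v^s)^{1/s}$. The new factors satisfy the same hypothesis, and we repeat with the remaining variables.

*Proof of Theorem 1(b).* We may assume that $t$ is an integer. The numbers of walkers following the different paths $(\gamma_0,\dots,\gamma_t)$ are independent Poisson variables.

Let $I_v$ be the event that exactly one walker visits $v$ during $[0,t]$, and that this walker is at $v$ throughout $[0,t]$. The mean number of walkers at $v$ throughout is at least $2^{-t}d_v/d$. The mean number of walkers visiting $v$ at all is at most $(t+1)d_v/d$. At least $n/2$ vertices have $d_v\le2d$, and for each of them
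$$\mathbb P(I_v)\ge2^{-t}\frac{d_v}{d}\,e^{-(t+1)d_v/d}\ge r\,2^{-t}e^{-2(t+1)}.$$

A path visits at most $t+1$ vertices, so its Poisson variable affects at most $t+1$ of the events $I_v$. By (5),
$$\mathbb P(\text{no }I_v\text{ occurs})\le\prod_v(1-\mathbb P(I_v))^{1/(t+1)}\le\exp\Big(-\frac{rn\,2^{-t}e^{-2(t+1)}}{2(t+1)}\Big)\le\exp\big(-rne^{-4t}/15\big).$$
The last step uses $(t+1)2^t\le e^{2t}$ and $2e^2<15$.

If some $I_v$ occurs, then some walker has met nobody by time $t$, so $\mathrm{SC}(G)>t$ unless $N\le1$. Finally,
$$\mathbb P(N\le1)=(1+n)e^{-n}\le2e^{-n/2}\le2\exp\big(-rne^{-4t}/15\big).$$
Adding the two bounds completes the proof. ∎

## 4. The conjecture of Benjamini and Hermon

Conjecture 8.2 of [1] concerns connected undirected graphs. It states that, with probability at least $1-C/n$,
$$\mathrm{SC}(G)\le\begin{cases}Cd^2\log^2n&\text{in general},\\ Cd\log^2n&\text{if }G\text{ is regular},\\ C\log^2n&\text{if }G\text{ is vertex-transitive}.\end{cases}$$
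Theorem 1(a) gives the first two cases. For the third, we use many paths in Lemma 2 instead of one.

**Proposition 6.** *Let $\kappa$ be the least number of edges leaving a nonempty proper subset of $V$. If $n\ge120$, then*
$$\mathbb P\big[\mathrm{SC}(G)>10^6(d/\kappa)^2\log^2n\big]\le1/n .$$

*Proof.* Let $g$ and $S$ be as in Lemma 2 and its proof. By Menger's theorem there are $\kappa$ edge-disjoint directed paths from $\{g\le1/4\}$ to $\{g\ge1/2\}$. Passing to subpaths, we may assume that their interior vertices lie in $S$.

Apart from the first edge of each path, every edge used starts in $S$. The paths therefore have at most $\kappa+m\pi(S)\le\kappa+4pm$ edges in total. By (1) and Cauchy–Schwarz,
$$D(g)\ge\frac{\kappa^2}{64m(\kappa+4pm)}.$$
So Lemma 2 also holds with $T=\lceil128x+512x^2\rceil$, where $x=pm/\kappa$.

Lemma 3, Corollary 4 and Proposition 5 use the value of $T$ only through Lemma 2. Taking $p=12(\log n)/n$ again gives $\mathbb P[\mathrm{SC}(G)\ge3T]\le1/n$. Here $x=12(d/\kappa)\log n\ge1$, because $\kappa\le d$. Hence $3T\le1923x^2\le10^6(d/\kappa)^2\log^2n$. ∎

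By a theorem of Mader [6] (see [5, Lemma 3.3.3]), a finite connected vertex-transitive graph of degree $d$ has $\kappa=d$. This proves the third case of the conjecture.

**Remark.** Example 8.6 of [1] sketches a lower bound of order $d\log^2(n/d)$ for a $d$-regular ring of cliques. Theorem 1(a) shows that this bound cannot hold over the whole range stated there: for $d$ of order $\sqrt n$, every connected $d$-regular graph has $\mathrm{SC}(G)=O(d\log n)$ with high probability. That example plays no role in the proof of Theorem A in [1].
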